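# Fixed-point-free Cayley permutations from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerbai and Claesson counted fixed-point-free Cayley permutations and proved that their proportion tends to $1/e$, using differential equations for two-sort species. We give a short elementary proof of their formula, their limit and their rate of convergence. It shows that the number of fixed-point-free Cayley permutations of length $n$ is the integer nearest to $\sum_{m\ge1}m^n(1-1/m)^m/2^{m+1}$. Up to rounding, their proportion is therefore a weighted average of the numbers $(1-1/m)^m$.

## 1. Known results and what is new

Write $[n]=\{1,\dots,n\}$. A *Cayley permutation* of length $n$ is a map $f:[n]\to[n]$ whose image is $[k]$ for some $k$. We use the following notation.

- $F_n$ is the number of Cayley permutations of length $n$, the $n$th Fubini number.
- $d_n$ is the number of those with no fixed point.
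- $D_r$ is the number of fixed-point-free permutations of $[r]$.
- $S_r(n,k)$ is the number of partitions of $[n]$ into $k$ blocks with $1,\dots,r$ in distinct blocks, and $S_r(n,k)=0$ for $r>n$. These are the $r$-Stirling numbers [1].

**Theorem 1** (Cerbai and Claesson [2, Theorem 6.1, Theorem 5.6, Proposition 6.8]).

**(a)** As $n\to\infty$, we have $d_n/F_n\to 1/e$.

**(b)** For every $n\ge0$,
$$
d_n=\sum_{r=0}^n\frac{D_r}{r!}\sum_{k=0}^n k!\,\bigl(S_r(n,k)-S_{r+1}(n,k)\bigr).
$$

**(c)** As $n\to\infty$,
$$
\frac{d_n}{F_n}-\frac1e\sim-\frac{\log 2}{2en}.
$$

The proof in [2] is the only previous one I know. It represents functional digraphs as a two-sort species, derives a partial differential equation, and solves the resulting recurrence to obtain (b). Part (a) is deduced from (b) by a truncation argument, a union bound over set partitions and the asymptotics of $F_n$. Part (c) takes an appendix with five more lemmas. The species method also counts other classes of Cayley permutations, which we do not consider here.

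We give a new proof of all of Theorem 1. It rests on one observation: for $m\le n$ there are $(m-1)^m m^{n-m}$ fixed-point-free maps $[n]\to[m]$. It needs no species, digraphs, recurrences or inclusion–exclusion. The proof of the limit also needs neither formula (b) nor the asymptotics of $F_n$.

Along the way we obtain the following sharper result, which appears to be new. It is the analogue of the classical estimate $|D_n-n!/e|<1/(n+1)$.

**Theorem 2.** For every $n\ge1$,
$$
\left|\,d_n-\sum_{m\ge1}\frac{m^n}{2^{m+1}}\Bigl(1-\frac1m\Bigr)^m\right|<\frac1{n+1}.
$$
In particular, $d_n$ is the integer nearest to this series.

The companion formula $F_n=\sum_{m\ge1}m^n/2^{m+1}$ and the asymptotics of $F_n$ are classical [3, 4]; we reprove both. The device of applying a linear functional to a polynomial that counts maps comes from Rota's proof of Dobiński's formula [5].

## 2. The limit

Let $n\ge1$. For a function $g$ of at most polynomial growth on the positive integers, put
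$$
\langle g(m)\rangle=\sum_{m\ge1}\frac{g(m)}{2^{m+1}}.
$$
This operation is linear and preserves inequalities. Setting $z=1/2$ in $\sum_m\binom mk z^m=z^k/(1-z)^{k+1}$ gives
$$
\Bigl\langle\binom mk\Bigr\rangle=1\qquad(k\ge1). \tag{1}
$$

Let $F_{n,k}$ be the number of maps from $[n]$ onto $[k]$, and let $d_{n,k}$ be the number of these with no fixed point. Sorting the maps $[n]\to[m]$ by their image gives $m^n=\sum_{k=1}^nF_{n,k}\binom mk$. By analogy, define the polynomial
$$
P(x)=\sum_{k=1}^n d_{n,k}\binom xk .
$$
By (1),
$$
F_n=\langle m^n\rangle\qquad\text{and}\qquad d_n=\langle P(m)\rangle. \tag{2}
$$

**Lemma.** $\displaystyle P(x)=\sum_{r=0}^n(-1)^r\binom xr x^{n-r}$.

*Proof.* Let $1\le m\le n$. We count the fixed-point-free maps $f:[n]\to[m]$ in two ways.

Each $k$-element set $I\subseteq[m]$ is the image of exactly $d_{n,k}$ such maps. Indeed, if $\sigma$ is a permutation of $[n]$ with $\sigma(I)=[k]$, then $f\mapsto\sigma f\sigma^{-1}$ is a bijection from these maps to the fixed-point-free maps with image $[k]$. So the total is $P(m)$.

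On the other hand, there are $m-1$ choices for $f(i)$ when $i\le m$, and $m$ choices when $i>m$. By the binomial theorem,
$$
P(m)=(m-1)^m\,m^{n-m}=\sum_{r=0}^n(-1)^r\binom mr m^{n-r}.
$$
Thus the two sides of the lemma agree at $x=1,\dots,n$, and both vanish at $x=0$. They have degree at most $n$, so they are equal. ∎

**Proof of Theorem 2.** Fix any $m\ge1$ and put $t_r=\binom mr m^{n-r}$ for $r\ge0$. The binomial theorem and the lemma give
$$
m^n\Bigl(1-\frac1m\Bigr)^m=\sum_{r\ge0}(-1)^rt_r,
\qquad
P(m)=\sum_{r=0}^n(-1)^rt_r .
$$
The $t_r$ are nonincreasing, since $t_{r+1}=\frac{m-r}{m(r+1)}\,t_r$ for $r\le m$ and $t_r=0$ for $r>m$. The alternating series bound therefore gives
$$
\Bigl|P(m)-m^n\Bigl(1-\frac1m\Bigr)^m\Bigr|
\le t_{n+1}=\frac1m\binom m{n+1}\le\frac1{n+1}\binom m{n+1},
$$
and the last inequality is strict for $m>n+1$. Apply $\langle\cdot\rangle$ and use (1) and (2). ∎

**Proof of Theorem 1(a).** Let $n\ge2$. Multiply the standard inequalities
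$$
\frac1e\Bigl(1-\frac1m\Bigr)\le\Bigl(1-\frac1m\Bigr)^m\le\frac1e\qquad(m\ge1)
$$
by $m^n$ and apply $\langle\cdot\rangle$. By (2), the series in Theorem 2 lies between $(F_n-F_{n-1})/e$ and $F_n/e$.

Write a Cayley permutation of length $n-1$ as a word, with largest letter $k$. Inserting the letter $k+1$ in any of $n$ positions gives a Cayley permutation of length $n$, from which the word and the position can be recovered. Hence $F_n\ge nF_{n-1}$, and so $F_n\ge n!$. Dividing by $F_n$, we obtain
$$
\left|\frac{d_n}{F_n}-\frac1e\right|<\frac1{en}+\frac1{(n+1)!}\longrightarrow0. \qquad∎
$$

## 3. The exact formula

**Proof of Theorem 1(b).** For $n=0$ both sides equal $1$, so let $n\ge1$. Put $T_r=\sum_{k=0}^n k!\,S_r(n,k)$, and note that $T_{n+1}=0$.

For $0\le r\le n$, count the maps $[n]\to[m]$ that are injective on $[r]$, first directly and then by their partition into fibres:
$$
r!\binom mr m^{n-r}=\sum_{k=1}^n S_r(n,k)\,k!\binom mk .
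$$
By (1), this gives $\bigl\langle\binom mr m^{n-r}\bigr\rangle=T_r/r!$. Applying $\langle\cdot\rangle$ to the lemma, we get
$$
d_n=\sum_{j=0}^n\frac{(-1)^j}{j!}\,T_j
=\sum_{r=0}^n\Biggl(\sum_{j=0}^r\frac{(-1)^j}{j!}\Biggr)(T_r-T_{r+1}),
$$
where the second equality uses $T_j=\sum_{r=j}^n(T_r-T_{r+1})$.

The inner sum equals $D_r/r!$ by the classical derangement formula, which proves (b). That formula also follows by comparing coefficients of $x^n$ in the lemma, since $d_{n,n}=D_n$. ∎

For example, when $n=4$ the lemma gives $P(x)=4\binom x2+12\binom x3+9\binom x4$. Hence $d_4=4+12+9=25$, in agreement with [2].

## 4. The rate of convergence

**Proof of Theorem 1(c).** For $m\ge2$ we have $e(1-1/m)^m=\exp\bigl(-\frac1{2m}-\frac1{3m^2}-\cdots\bigr)$. Hence, with an absolute implied constant,
$$
e\Bigl(1-\frac1m\Bigr)^m=1-\frac1{2m}+O\Bigl(\frac1{m^2}\Bigr)\qquad\text{for all }m\ge1. \tag{3}
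$$
Let $n\ge3$. Multiply (3) by $m^n$ and apply $\langle\cdot\rangle$. By Theorem 2 and (2),
$$
e\,d_n=F_n-\tfrac12F_{n-1}+O(F_{n-2}).
$$
Since $F_n\ge n(n-1)F_{n-2}$, it follows that
$$
\frac{d_n}{F_n}-\frac1e=-\frac{F_{n-1}}{2e\,F_n}+O\Bigl(\frac1{n^2}\Bigr). \tag{4}
$$

It remains to check the classical fact that $F_{n-1}/F_n\sim(\log2)/n$. Let $g(x)=x^n2^{-x-1}$, so that $F_n=\sum_{m\ge0}g(m)$. The function $g$ increases from $0$ to its maximum at $x=n/\log2$ and then decreases to $0$. Summing the inequalities $\bigl|g(m)-\int_m^{m+1}g\bigr|\le\int_m^{m+1}|g'|$ over $m\ge0$ gives
$$
\left|F_n-\frac{n!}{2(\log2)^{n+1}}\right|\le 2\max g=\frac{(n/e)^n}{(\log 2)^n}.
$$
By Stirling's formula, $(n/e)^n=o(n!)$. Hence $F_n\sim n!/\bigl(2(\log2)^{n+1}\bigr)$, so $F_{n-1}/F_n\sim(\log 2)/n$. Substituting in (4) proves (c). ∎

**Remark.** Keeping more terms in (3) gives an expansion to every order. Define $c_j$ by $\sum_{j\ge0}c_jz^j=\exp(-z/2-z^2/3-z^3/4-\cdots)$ for $|z|<1$. For fixed $J\ge1$, Taylor's theorem gives $e(1-1/m)^m=\sum_{j<J}c_jm^{-j}+O_J(m^{-J})$ for all $m\ge1$. Multiplying by $m^n$ and applying $\langle\cdot\rangle$ yields, for $n>J$,
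$$
e\,d_n=\sum_{j<J}c_jF_{n-j}+O_J(F_{n-J}).
$$
For instance,
$$
e\,d_n=F_n-\tfrac12F_{n-1}-\tfrac5{24}F_{n-2}-\tfrac5{48}F_{n-3}+O(F_{n-4}).
$$
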